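\documentclass[reqno,11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dS}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\T}{\intercal}
\newcommand{\bfa}{\mathbf a}
\newcommand{\iC}{\mathrm i}
\newcommand{\veps}{\varepsilon}
\newcommand{\hQ}{\widehat Q}
\newcommand{\hP}{\widehat P}
\newcommand{\HS}[1]{\|#1\|_{\mathrm{HS}}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
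\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hol}{Hol}

\title{Outliers of perturbed banded Toeplitz matrices\\ through a ratio of determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bordenave, Capitaine and Chapon studied a banded Toeplitz matrix perturbed by iid noise of variance $\sigma_n^2/n$, where $\sigma_n\to\sigma\geq0$. They showed that its outlier eigenvalues converge to the zeros of a random analytic function built from a matrix field of fixed size. We give a short proof of their theorem. The entries of the field are expressed through ratios of determinants, and these determinants are bounded in $L^2$ because the minors of an iid matrix are orthogonal. It then suffices to study Taylor coefficients of fixed order, for which the only estimate needed is the Cauchy--Schwarz inequality. The proof covers $\sigma=0$ and $\sigma>0$ at once. It requires only two moments and no symmetry of the entries, as these authors had conjectured.
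\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Banded Toeplitz matrices with additive noise}

Fix integers $r\geq0$ and $s\geq1$, and a Laurent polynomial
\[
\bfa(\lambda)=\sum_{k=-r}^s a_k\lambda^k
\]
with complex coefficients. We take $r$ and $s$ to be the true bandwidths: $a_s\neq0$, and $a_{-r}\neq0$ if $r\geq1$. Put $d=r+s$, and $a_k=0$ for $k\notin[-r,s]$. For $n>d$, we perturb the Toeplitz matrix $T_n(\bfa)=(a_{j-i})_{0\leq i,j<n}$ into
\[
M_n=T_n(\bfa)+\frac{\sigma_n}{\sqrt n}\,U_nX_nU_n^*.
\]
Here $U_n$ is a deterministic unitary matrix, $X_n=(X_{ij})_{0\leq i,j<n}$ is random, and the numbers $\sigma_n>0$ satisfy
\begin{equation}\label{eq:sigma}
\sigma_n\to\sigma\in[0,\infty),\qquad n^{-1}\ln\sigma_n\to0 .
\end{equation}

The spectrum of $M_n$ under vanishing noise was studied in \cite{SV,BPZ,BZ}. In particular, Basak and Zeitouni \cite{BZ} found the limit of the outliers when $U_n=I_n$ and $\sigma_n$ decays polynomially. For $\sigma>0$, Bordenave and Capitaine \cite{BC} treated the Jordan block. The general case is the main result of Bordenave, Capitaine and Chapon \cite[Theorems~1.2 and~1.3]{BCC}; see \cite{Basak} for a survey. Our aim is to give a simpler proof of this result. We use no statement of \cite{BCC} as an input.

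\subsection{Assumption on the noise}

We make a single assumption on $X_n$.
\begin{enumerate}
\item[$(H_0)$] The $X_{ij}$ are iid complex random variables whose law does not depend on $n$, with $\E X_{ij}=0$ and $\E|X_{ij}|^2=1$. We write $\varrho=\E X_{ij}^2\in\C$.
\end{enumerate}
In \cite{BCC} it is assumed in addition that all moments are finite, and that either the law of $X_{ij}$ is symmetric or $U_n$ is the Fourier matrix $F_n=n^{-1/2}(e^{2\iC\pi jk/n})_{0\leq j,k<n}$. That $(H_0)$ should be enough is conjectured in \cite[Section~1.2]{BCC}.

Indices of $n\times n$ matrices are read modulo $n$. As in \cite{BCC}, the sequence $(U_n)$ is called \emph{flat at the border} if $\max_j|(U_n)_{ij}|\to0$ for each fixed $i\in\Z$.

\subsection{The outliers}

Let $\beta_\sigma$ be the Brown measure of $\bfa(\mathsf u)+\sigma\mathsf c$, where $\mathsf u$ is a Haar unitary and $\mathsf c$ is a standard circular element free from $\mathsf u$. In particular, $\beta_0$ is the image under $\bfa$ of the uniform measure on the unit circle $\dS^1$. This measure describes the bulk of the spectrum of $M_n$ (see \cite[Section~3]{BCC}), and the outliers are the eigenvalues away from its support. They are sorted by winding number into the regions
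\[
\cR_{\sigma,\delta}=\{z\in\C\setminus\supp(\beta_\sigma):\wind(\bfa-z)=\delta\},\qquad\delta\in\Z .
\]

\paragraph{Comparison with a circulant matrix.}
Let $C_n$ be the circulant matrix defined by $(C_nx)_i=\sum_ka_kx_{i+k}$. Set
\[
D_r=(a_{j-i-r})_{1\leq i,j\leq r},\quad E_s=(a_{j-i+s})_{1\leq i,j\leq s},\quad
\cD=\diag(I_s,D_r),\quad\cE=\diag(E_s,I_r).
\]
The matrices $\cD$ and $\cE$ are invertible. Define $Q_n\in M_{d,n}(\C)$ and $P_n\in M_{n,d}(\C)$ by
\begin{equation}\label{eq:PQ}
Q_nx=\cD\,(x_0,\ldots,x_{s-1},x_{-r},\ldots,x_{-1})^\T,\qquad
P_n^\T x=\cE^\T(x_{-s},\ldots,x_{r-1})^\T .
\end{equation}
The product $P_nQ_n$ consists of the two corner blocks of $C_n$, so that $T_n(\bfa)=C_n-P_nQ_n$. Let
\[
S_n=C_n+\frac{\sigma_n}{\sqrt n}U_nX_nU_n^*,\qquad R_n(z)=(z-S_n)^{-1},\qquad R_n'(z)=(z-C_n)^{-1}.
\]

\paragraph{The matrix field.}
Let $\Omega\subset\C$ be a bounded connected open set with $\bar\Omega\cap\supp(\beta_\sigma)=\emptyset$. For $z\in\Omega$, set
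\begin{equation}\label{eq:WV}
W_n(z)=\frac{\sqrt n}{\sigma_n}Q_n\big(R_n(z)-R_n'(z)\big)P_n,\qquad
V_n(z)=Q_nR_n'(z)U_nX_nU_n^*R_n'(z)P_n,
\end{equation}
with the convention that $W_n\equiv0$ if $S_n$ has an eigenvalue in $\Omega$. These are random elements of $\Hol(\Omega)$, the space of analytic functions on $\Omega$ (scalar, vector or matrix valued) with the topology of locally uniform convergence.

We write $\av f$ for the mean of a function $f(\omega)$ under the uniform probability measure on $\dS^1$, and we put
\[
g_z(\omega)=\frac1{z-\bfa(\omega)},\qquad
\begin{aligned}
\hQ(\omega)&=\cD\,(1,\ldots,\omega^{s-1},\omega^{-r},\ldots,\omega^{-1})^\T,\\
\hP(\omega)&=\cE^\T(\omega^s,\omega^{s-1},\ldots,\omega^{1-r})^\T .
\end{aligned}
\]
For $\veps=\pm1$, let $f_{[\veps]}(\omega)=f(\omega^\veps)$. We define the following functions of $(z,z')$:
\begin{align*}
\theta&=\av{g_z\overline{g_{z'}}},&
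\cA&=\av{g_z\overline{g_{z'}}\,\hQ\hQ^*},&
\cB^\T&=\av{g_z\overline{g_{z'}}\,\hP\hP^*},\\
\theta_\veps&=\av{g_z(g_{z'})_{[\veps]}},&
\cA_\veps&=\av{g_z(g_{z'})_{[\veps]}\,\hQ\hQ_{[\veps]}^\T},&
\cB_\veps^\T&=\av{g_z(g_{z'})_{[\veps]}\,\hP\hP_{[\veps]}^\T}.
\end{align*}
Multiplying out the vectors gives the kernels of \cite[Theorem~1.2]{BCC}, in which $\oint d\omega/\omega$ is understood to have total mass one.

\begin{thm}\label{th:field}
Assume $(H_0)$. With probability tending to one, $S_n$ has no eigenvalue in $\Omega$. The sequence $(W_n)$ is tight in $\Hol(\Omega)$, and each of its accumulation points $W$ has the following properties.
\begin{enumerate}[(i)]
\item The field $W$ is centered, and
\[
\E\big[W(z)_{pq}\overline{W(z')_{p'q'}}\big]=\frac{\cA(z,z')_{pp'}\,\cB(z,z')_{q'q}}{1-\sigma^2\theta(z,z')}.
\]
\item If $\varrho=0$, then $\E[W(z)_{pq}W(z')_{p'q'}]=0$. If $U_n=F_n$ and $\veps=1$, or if $U_n$ is real orthogonal and $\veps=-1$, then
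\[
\E\big[W(z)_{pq}W(z')_{p'q'}\big]=\varrho\,\frac{\cA_\veps(z,z')_{pp'}\,\cB_\veps(z,z')_{q'q}}{1-\varrho\sigma^2\theta_\veps(z,z')}.
\]
\item In law, $W=V+G$, where $V$ is an accumulation point of $V_n$ and $G$ is a centered Gaussian field independent of $V$. The formulas in (i) and (ii) hold for $V$ with the denominators replaced by $1$.
\item If $(U_n)$ is flat at the border, then $W$ is Gaussian. If moreover one of the cases of (ii) holds, the whole sequence $W_n$ converges in law.
\item If $U_n=I_n$, the whole sequence $W_n$ converges in law, and in (iii)
\begin{equation}\label{eq:VI}
V(z)=\sum_{i,j\in\Z}X_{ij}\,\av{\omega^{-i}g_z\hQ}\av{\omega^jg_z\hP}^\T,
\end{equation}
where $(X_{ij})_{i,j\in\Z}$ is an iid array with the law in $(H_0)$.
\end{enumerate}
\end{thm}

\paragraph{The limiting point process.}
For $N\in M_d(\C)$, let $N(I|J)$ be the submatrix with row set $I$ and column set $J$. The matrices $\bigwedge^kN$ and $\adj_k(N)$ are indexed by the $k$-subsets of $\{1,\ldots,d\}$. Their $(I,J)$ entries are $\det N(I|J)$ and $(-1)^{\sum_Ii+\sum_Jj}\det N(J^c|I^c)$ respectively. Laplace expansion gives
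\begin{equation}\label{eq:laplace}
\det(N+tN')=\sum_{k=0}^dt^k\Tr\Big(\adj_k(N)\bigwedge\nolimits^kN'\Big).
\end{equation}
For $z\notin\bfa(\dS^1)$, the deterministic matrix of \cite{BCC} reads $\cH(z)=\av{g_z\hQ\hP^\T}$.

\begin{thm}\label{th:out}
Assume $(H_0)$ and $\bar\Omega\subset\cR_{\sigma,\delta}$. Suppose that $W_n\to W$ in law along a subsequence, and set
\[
\varphi(z)=\Tr\Big(\adj_{|\delta|}\big(I_d+\cH(z)\big)\bigwedge\nolimits^{|\delta|}W(z)\Big).
\]
If $\varphi\not\equiv0$ almost surely, then along this subsequence the point process of the eigenvalues of $M_n$ in $\Omega$ converges weakly to that of the zeros of $\varphi$. The condition on $\varphi$ holds if $W$ is Gaussian. It also holds if $U_n=I_n$ and the law of $X_{ij}$ has no atom.
\end{thm}

Theorems~\ref{th:field} and~\ref{th:out} contain \cite[Theorems~1.2 and~1.3]{BCC}. The last assertion is proved there for laws with a density on $\C$ or on a line.

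\begin{rem}
We allow $\delta=0$. Then $\varphi=\det(I_d+\cH)$ has no zero by Proposition~\ref{prop:rank} below. Hence, under $(H_0)$, the probability that $M_n$ has an eigenvalue in a given compact subset of $\cR_{\sigma,0}$ tends to zero. The almost sure version under a fourth moment assumption is a separate result, \cite[Theorem~1.1]{BCC}, which we do not reprove.
\end{rem}

\subsection{Overview of the proofs}

We denote by $\|\cdot\|$ the operator norm and by $\HS\cdot$ the unnormalized Hilbert--Schmidt norm. The probabilistic part of the argument is the following statement, in which Toeplitz matrices play no role.

\begin{thm}\label{th:general}
Assume $(H_0)$. Let $O\subset\C$ be open, and let $\Omega$ be an open set with compact closure in $O$. For $\alpha$ in a finite set, let $A_n,B_n^\alpha:O\to M_n(\C)$ be deterministic analytic functions such that $B_n^\alpha(z)$ has rank at most one and
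\begin{equation}\label{eq:hyp}
\limsup_n\sup_O\HS{A_n}<1,\qquad\lim_n\sup_O\|A_n\|=0,\qquad\sup_n\sup_O\HS{B_n^\alpha}<\infty .
\end{equation}
With probability tending to one, $I_n-A_n(z)X_n$ is invertible for all $z\in\Omega$. Set
\[
V_n^\alpha=\Tr(B_n^\alpha X_n),\qquad W_n^\alpha=\Tr\big(B_n^\alpha X_n(I_n-A_nX_n)^{-1}\big),
\]
with $W_n^\alpha\equiv0$ outside this event. Then $(V_n,W_n)$ is tight in $\Hol(\Omega)$.

Suppose that $(V_n,W_n)\to(V,W)$ in law along a subsequence on which the limits
\begin{align*}
K&=\lim\Tr\big(B_n^\alpha(z)B_n^{\alpha'}(z')^*\big),&\tau&=\lim\Tr\big(A_n(z)A_n(z')^*\big),\\
K'&=\lim\Tr\big(B_n^\alpha(z)B_n^{\alpha'}(z')^\T\big),&\tau'&=\lim\Tr\big(A_n(z)A_n(z')^\T\big)
\end{align*}
exist for all $\alpha,\alpha'$ and $z,z'\in\Omega$. Then $V$ is centered, $W-V$ is a centered Gaussian field independent of $V$, and
\begin{align*}
\E\big[V^\alpha(z)\overline{V^{\alpha'}(z')}\big]&=K,&
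\E\big[W^\alpha(z)\overline{W^{\alpha'}(z')}\big]&=\frac K{1-\tau},\\
\E\big[V^\alpha(z)V^{\alpha'}(z')\big]&=\varrho K',&
\E\big[W^\alpha(z)W^{\alpha'}(z')\big]&=\frac{\varrho K'}{1-\varrho\tau'}.
\end{align*}
\end{thm}

\paragraph{Step 1: a ratio of determinants.}
If $B$ has rank at most one, then $\det(I-BN)=1-\Tr(BN)$ for every $N$. Therefore
\begin{equation}\label{eq:ratio}
1-\frac{\det(I-t(A+B)X)}{\det(I-tAX)}=t\Tr\big(BX(I-tAX)^{-1}\big)=\sum_{k\geq1}t^k\Tr\big(BX(AX)^{k-1}\big),
\end{equation}
where the series is the Taylor series at $t=0$. In the same sense,
\begin{equation}\label{eq:newton}
\det(I-tAX)=\exp\Big(-\sum_{k\geq1}\frac{t^k}k\Tr\big((AX)^k\big)\Big).
\end{equation}
After rescaling $B$, both determinants in \eqref{eq:ratio} are bounded in $L^2$ for $t$ in a disc of radius larger than one. They are thus tight as analytic functions.

\paragraph{Step 2: coefficients of fixed order.}
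The limits of these determinants are determined by their Taylor coefficients, so we need the traces in \eqref{eq:ratio} and \eqref{eq:newton} only for fixed $k$. A single moment computation shows that the limiting denominator has no zero, and that the terms $k\geq2$ of \eqref{eq:ratio} become Gaussian.

\paragraph{Step 3: the winding number.}
The matrix $\cH(z)$ describes the effect of cutting the Laurent operator $(a_{j-i})_{i,j\in\Z}$ at the origin. This identifies the kernel of $I_d+\cH(z)$ with the sum of the kernels of two half-line Toeplitz operators, whose dimension is $|\delta|$. Theorem~\ref{th:out} then follows from \eqref{eq:laplace}.

\paragraph{Comparison with earlier work.}
We take from \cite{BCC} the circulant decomposition, the field $W_n$, and the passage from $W_n$ to the eigenvalues through \eqref{eq:laplace}. For $\sigma>0$, the proof in \cite{BCC} is the only earlier one that we know. It sums the Neumann series of $W_n$ directly. This requires the resolvent and norm estimates of \cite{BC}, an enumeration of paths of length up to a power of $n$ (where symmetry is used), and a central limit theorem proved by exchangeable pairs. Steps 1 and 2 replace these three ingredients. Step 3 replaces a residue computation and its extension to multiple roots. For the non-vanishing of $\varphi$, Fubini's theorem replaces the Carbery--Wright inequality.

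The scheme of an $L^2$ bound on a determinant, followed by truncation and identification of the limit through \eqref{eq:newton}, is due to Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG}, who treat $A=I/\sqrt n$. The orthogonality of minors was used earlier in \cite{BZ}. Han \cite{Han} applied the scheme to locate the outliers created by certain additive perturbations of finite rank, and Hachem and Louvaris \cite{HL} applied it to variance profiles. Here we apply it to a general $A$ and to both terms of the ratio \eqref{eq:ratio}, which gives the fluctuations of the resolvent. Proposition~\ref{prop:clt}(ii) is a two-moment version of the case of \cite[Theorem~6.1]{BCC} that we need. Central limit theorems for bilinear forms in powers of $X$ were obtained by the method of moments in \cite{Tao,BC,Raj}; the independence of the linear term from the others appears in \cite{Raj}.

\paragraph{Organization of the paper.}
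Section~\ref{sec:prelim} contains the deterministic facts. Section~\ref{sec:unstable} derives Theorems~\ref{th:field} and~\ref{th:out} from Theorem~\ref{th:general}. The latter is proved in Section~\ref{sec:clt}, which does not depend on Sections~\ref{sec:prelim} and~\ref{sec:unstable}. Two standard facts on random analytic functions are recalled in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The complement of the support}

The next lemma turns the hypothesis on $\Omega$ into an inequality, and it is our only use of $\beta_\sigma$. The argument is that of \cite[Lemma~1.1]{BCC}.

\begin{lem}\label{le:supp}
If $z\notin\supp(\beta_\sigma)$, then $z\notin\bfa(\dS^1)$ and $\sigma^2\av{|g_z|^2}<1$.
\end{lem}

\begin{proof}
This is clear for $\sigma=0$. For $\sigma>0$ we use the following known result \cite[Section~1.2]{Zhong} (for normal operators, see also \cite{BCaC,BC}). If $\mathsf x$ is $*$-free from $\mathsf c$ in a von Neumann algebra with faithful normal tracial state $\phi$, then the Brown measure of $\mathsf x+\sigma\mathsf c$ has a positive density on the open set $\{z:\phi(|z-\mathsf x|^{-2})>\sigma^{-2}\}$.

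Hence $f(z)=\av{|g_z|^2}$ is at most $\sigma^{-2}$ on the open set $\C\setminus\supp(\beta_\sigma)$. Since $\bfa$ is Lipschitz on $\dS^1$, we have $f=\infty$ on $\bfa(\dS^1)$, which gives the first claim. Off this curve the Laplacian of $f$ is $4\av{|g_z|^4}>0$. So $f$ has no local maximum there, and the inequality is strict.
\end{proof}

\subsection{Circulant matrices}

Write $\av f_n=\frac1n\sum_{\omega^n=1}f(\omega)$. For $\omega^n=1$, let $\psi_\omega=(\omega^j)_{0\leq j<n}$. The vectors $\psi_\omega/\sqrt n$ form an orthonormal basis, and $C_n\psi_\omega=\bfa(\omega)\psi_\omega$. Thus, for $z\notin\bfa(\dS^1)$,
\begin{equation}\label{eq:fourier}
R_n'(z)=\av{g_z\psi_\omega\psi_\omega^*}_n,\qquad Q_n\psi_\omega=\hQ(\omega),\qquad\psi_\omega^*P_n=\hP(\omega)^\T .
\end{equation}

\begin{lem}\label{le:alias}
Let $h$ be a Laurent polynomial and let $\Gamma\subset\C\setminus\bfa(\dS^1)$ be compact. There is $\eta\in(0,1)$ such that, uniformly in $z\in\Gamma$,
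\[
\av{\omega^ihg_z}=O(\eta^{|i|})\quad(i\in\Z),\qquad
\av{\omega^ihg_z}_n=\av{\omega^ihg_z}+O(\eta^{n/2})\quad(|i|\leq n/2).
\]
In particular, $Q_nR_n'(z)P_n=\cH(z)+O(\eta^{n/2})$ uniformly on $\Gamma$, for some $\eta\in(0,1)$.
\end{lem}

\begin{proof}
The functions $hg_z$, $z\in\Gamma$, are analytic and uniformly bounded on a common annulus around $\dS^1$. Cauchy's estimates give the first bound. The second follows from the identity $\av{\omega^ihg_z}_n=\sum_{m\in\Z}\av{\omega^{i+mn}hg_z}$. Finally, $Q_nR_n'(z)P_n=\av{g_z\hQ\hP^\T}_n$ by \eqref{eq:fourier}.
\end{proof}

\subsection{Kernel of \texorpdfstring{$I_d+\cH(z)$}{I+H(z)}}

\begin{prop}\label{prop:rank}
If $z\notin\bfa(\dS^1)$ and $\delta=\wind(\bfa-z)$, then $\dim\ker(I_d+\cH(z))=|\delta|$.
\end{prop}

\begin{proof}
Let $L=(a_{j-i})_{i,j\in\Z}$ act on $\ell^2(\Z)$. Its resolvent $R=(z-L)^{-1}$ has entries $R_{ij}=\av{\omega^{i-j}g_z}$. The formulas \eqref{eq:PQ}, applied to $x\in\ell^2(\Z)$, define operators $Q:\ell^2(\Z)\to\C^d$ and $P:\C^d\to\ell^2(\Z)$, and we have $\cH(z)=QRP$. The maps $Q$ and $-RP$ are mutually inverse bijections between
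\[
\ker(I+RPQ)=\ker\big(z-(L-PQ)\big)\qquad\text{and}\qquad\ker(I_d+QRP).
\]
The operator $PQ$ has the block $E_s$ in rows $-s,\ldots,-1$ and columns $0,\ldots,s-1$, and the block $D_r$ in rows $0,\ldots,r-1$ and columns $-r,\ldots,-1$. It vanishes elsewhere. These blocks contain exactly the entries of $L$ that join a negative index to a nonnegative one. After the reflection $j\mapsto-1-j$ of the negative half-line, we get
\[
L-PQ=T(\bfa)\oplus T(\tilde\bfa),\qquad\text{where }T(\bfa)=(a_{j-i})_{i,j\geq0}\text{ and }\tilde\bfa(\lambda)=\bfa(1/\lambda).
\]

It is classical that $\dim\ker(z-T(\bfa))=\max(\delta,0)$, see \cite[Chapter~1]{BG}; we recall why. The polynomial $\chi(\lambda)=\lambda^r(\bfa(\lambda)-z)$ has $r+\delta$ roots in the open unit disc and none on $\dS^1$. Let $\mathsf S$ be the shift $(\mathsf Sy)_m=y_{m+1}$ on $\ell^2(\Z_{\geq0})$. Prefixing $r$ zeros to a sequence identifies $\ker(z-T(\bfa))$ with
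\[
\{y\in\ell^2(\Z_{\geq0}):\ \chi(\mathsf S)y=0,\ y_0=\cdots=y_{r-1}=0\}.
\]
The factors $\mathsf S-\lambda$ of $\chi(\mathsf S)$ with $|\lambda|>1$ are invertible and can be dropped. What remains is a linear recurrence of order $r+\delta$. Its solutions all decay exponentially, and they are freely parametrized by their first $r+\delta$ terms. This gives the dimension $\max(\delta,0)$. The same argument for $\tilde\bfa$, with $s$ in place of $r$, gives $\max(-\delta,0)$. The sum is $|\delta|$.
\end{proof}

\section{Unstable spectrum}\label{sec:unstable}

\subsection{The matrix field: proof of Theorem~\ref{th:field}}

\noindent\emph{Step 1: reduction to Theorem~\ref{th:general}.}
Choose a bounded open set $O\supset\bar\Omega$ whose closure avoids $\supp(\beta_\sigma)$. For $z\in O$ and $1\leq p,q\leq d$, let $u_p(z)^\T$ be row $p$ of $Q_nR_n'(z)U_n$, and let $v_q(z)$ be column $q$ of $U_n^*R_n'(z)P_n$. Set
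\[
A_n(z)=\frac{\sigma_n}{\sqrt n}U_n^*R_n'(z)U_n,\qquad B_n^{pq}(z)=v_q(z)u_p(z)^\T .
\]
Then $z-S_n=(z-C_n)U_n(I_n-A_nX_n)U_n^*$. So $z$ is an eigenvalue of $S_n$ exactly when $I_n-A_n(z)X_n$ is singular. If this happens nowhere in $\Omega$, the identity $R_n-R_n'=R_n'(S_n-C_n)R_n$ gives
\[
(W_n)_{pq}=u_p^\T X_n(I_n-A_nX_n)^{-1}v_q .
\]
Also $(V_n)_{pq}=u_p^\T X_nv_q$. The fields \eqref{eq:WV} are therefore those of Theorem~\ref{th:general}, with $\alpha=(p,q)$.

In the orthonormal basis $h_\omega=U_n^*\psi_\omega/\sqrt n$, where $\omega^n=1$, formula \eqref{eq:fourier} gives
\begin{equation}\label{eq:Auv}
\begin{gathered}
A_n(z)=\frac{\sigma_n}{\sqrt n}\sum_\omega g_z(\omega)h_\omega h_\omega^*,\\
u_p(z)=\frac1{\sqrt n}\sum_\omega g_z(\omega)\hQ(\omega)_p\,\overline{h_\omega},\qquad
v_q(z)=\frac1{\sqrt n}\sum_\omega g_z(\omega)\hP(\omega)_q\,h_\omega .
\end{gathered}
\end{equation}
Uniformly on $\bar O$, the vectors $u_p,v_q$ have bounded Euclidean norms, $\|A_n\|=O(n^{-1/2})$, and $\HS{A_n(z)}^2=\sigma_n^2\av{|g_z|^2}_n\to\sigma^2\av{|g_z|^2}$. By Lemma~\ref{le:supp} and compactness, \eqref{eq:hyp} holds. Theorem~\ref{th:general} gives the claim on the eigenvalues of $S_n$ and the tightness.

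\medskip
\noindent\emph{Step 2: covariances.}
By \eqref{eq:Auv}, the products $u_p(z)^\T\overline{u_{p'}(z')}$, $v_q(z)^\T\overline{v_{q'}(z')}$ and $\Tr(A_n(z)A_n(z')^*)$ are Riemann sums. They converge to $\cA_{pp'}$, $\cB_{q'q}$ and $\sigma^2\theta$ respectively. Hence $K=\cA_{pp'}\cB_{q'q}$ and $\tau=\sigma^2\theta$.

Let $W$ be an accumulation point of $W_n$. Pass to a further subsequence along which $(V_n,W_n)$ converges in law and $K',\tau'$ exist. The latter is possible by Montel's theorem, since the traces defining $K'$ and $\tau'$ are uniformly bounded analytic functions of $(z,z')$. Theorem~\ref{th:general} now gives (i), the decomposition in (iii), and the case $\varrho=0$ of (ii).

If $U_n=F_n$, the $h_\omega$ are the vectors of the canonical basis. If $U_n$ is real, then $\overline{h_\omega}=h_{1/\omega}$. In both cases $h_\omega^\T h_{\omega'}$ equals $1$ for $\omega'=\omega^\veps$ and $0$ otherwise. The same computation then gives $K'=(\cA_\veps)_{pp'}(\cB_\veps)_{q'q}$ and $\tau'=\sigma^2\theta_\veps$. This completes (ii) and (iii).

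\medskip
\noindent\emph{Step 3: the linear term.}
Let the indices run over $J_n=\Z\cap(-n/2,n/2]$. By \eqref{eq:fourier}, column $i$ of $Q_nR_n'(z)$ is $\av{\omega^{-i}g_z\hQ}_n$, and row $j$ of $R_n'(z)P_n$ is $\av{\omega^jg_z\hP}_n^\T$.

Suppose that $(U_n)$ is flat at the border. By Lemma~\ref{le:alias} and dominated convergence,
\[
\|u_p(z)\|_\infty\leq C\sum_{i\in J_n}\eta^{|i|}\max_j|(U_n)_{ij}|\longrightarrow0 .
\]
Any fixed linear combination of the variables $V_n(z)_{pq}$ thus has the form $\sum b_{ij}X_{ij}$, with $\sum|b_{ij}|^2$ bounded and $\max|b_{ij}|\to0$. By Lindeberg's theorem $V$ is Gaussian, and so is $W=V+G$. In the cases of (ii), both covariances of $W$ are known, so the accumulation point is unique in law. This proves (iv).

Suppose that $U_n=I_n$. Then $V_n$ has the law of
\[
\sum_{i,j\in J_n}X_{ij}\av{\omega^{-i}g_z\hQ}_n\av{\omega^jg_z\hP}_n^\T .
\]
By Lemma~\ref{le:alias}, the series \eqref{eq:VI} almost surely converges uniformly on $\Omega$, and its uniform distance to the last sum has expectation $O(n^2\eta^{n/2})$. This identifies $V$. Since $I_n$ is orthogonal, (i)--(iii) determine the law of $G$. This proves (v).\qed

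\subsection{The outlier eigenvalues: proof of Theorem~\ref{th:out}}

\noindent\emph{Convergence.}
Put $t_n=\sigma_n/\sqrt n$ and $\widetilde W_n=W_n+t_n^{-1}(Q_nR_n'P_n-\cH)$. By Lemma~\ref{le:alias} and \eqref{eq:sigma}, $\widetilde W_n-W_n\to0$ uniformly on $\Omega$. Recall that $M_n=S_n-P_nQ_n$. With probability tending to one, $S_n$ has no eigenvalue in $\Omega$, and then Sylvester's identity gives
\[
\frac{\det(z-M_n)}{\det(z-S_n)}=\det\big(I_d+Q_nR_n(z)P_n\big)=\det\big(I_d+\cH(z)+t_n\widetilde W_n(z)\big).
\]
By Proposition~\ref{prop:rank}, $\adj_k(I_d+\cH(z))=0$ for $k<|\delta|$. By \eqref{eq:laplace}, the eigenvalues of $M_n$ in $\Omega$ are then, with multiplicities, the zeros of
\[
\varphi_n=\sum_{k=|\delta|}^dt_n^{k-|\delta|}\Tr\Big(\adj_k(I_d+\cH)\bigwedge\nolimits^k\widetilde W_n\Big).
\]
Since $t_n\to0$, we have $\varphi_n\to\varphi$ in law in $\Hol(\Omega)$. Lemma~\ref{le:raf}(ii) gives the first claim.

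\medskip
\noindent\emph{Non-vanishing.}
Fix $z\in\Omega$. We have $\varphi(z)=\Phi(W(z))$, where $\Phi(N)$ is the coefficient of $t^{|\delta|}$ in $\det(I_d+\cH(z)+tN)$. This is a nonzero polynomial in the entries of $N$. Indeed, by Proposition~\ref{prop:rank} we can write $I_d+\cH(z)=N'\diag(0_{|\delta|},I_{d-|\delta|})N''$ with $N',N''$ invertible, and then $\Phi(N'N'')=\det(N'N'')\neq0$.

The matrices $\cA(z,z)$ and $\cB(z,z)^\T$ are the Gram matrices in $L^2(\dS^1)$ of the coordinates of $g_z\hQ$ and of $g_z\hP$. Each of these two families is linearly independent, because $\cD$ and $\cE$ are invertible. So $\cA(z,z)\otimes\cB(z,z)^\T$ is positive definite.

In both cases of the theorem we have, in law,
\[
W(z)=\sum_m\xi_mN_m+G',
\]
where the $N_m$ are deterministic matrices, the $\xi_m$ are independent scalar variables without atoms, and $G'$ is independent of them. If $W$ is Gaussian, take real standard Gaussian $\xi_m$ and $G'=0$. If $U_n=I_n$, use \eqref{eq:VI} and $G'=G(z)$. By Theorem~\ref{th:field}, the Hermitian covariance of $\sum\xi_mN_m$ is a positive multiple of $\cA(z,z)\otimes\cB(z,z)^\T$. Hence no nonzero complex linear form vanishes on all the $N_m$, and $d^2$ of them form a basis of $M_d(\C)$.

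Condition on $G'$ and on the $\xi_m$ not attached to this basis. Then $\Phi(W(z))$ is a nonzero polynomial in $d^2$ independent variables without atoms. Such a polynomial is almost surely nonzero, by Fubini's theorem and induction on the number of variables.\qed

\section{Central limit theorem for resolvent entries}\label{sec:clt}

This section proves Theorem~\ref{th:general}. We omit the index $n$ from the matrices.

\subsection{Second moment of a determinant}

For a deterministic $M\in M_n(\C)$, write $\det(I+tMX)=\sum_{k\geq0}t^k\Delta_k(M,X)$.

\begin{lem}\label{le:L2}
We have $\|\Delta_k(M,X)\|_{L^2}\leq\HS M^k$. If $X'=(f(X_{ij}))$ also satisfies $(H_0)$ and $\|X_{ij}-X_{ij}'\|_{L^2}\leq\epsilon$, then
\[
\|\Delta_k(M,X)-\Delta_k(M,X')\|_{L^2}\leq k\epsilon\HS M^k .
\]
\end{lem}

\begin{proof}
By the Cauchy--Binet formula, $\Delta_k(M,X)=\sum_{|I|=|J|=k}\det M(J|I)\det X(I|J)$. Expand each minor of $X$ into its $k!$ monomials. Every monomial is a product over a set of $k$ distinct entries, and no set occurs twice in the whole sum. So the monomials are orthonormal. If $s_1,\ldots,s_n$ are the singular values of $M$, then by Cauchy--Binet again
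\[
\E|\Delta_k(M,X)|^2=k!\sum_{I,J}|\det M(J|I)|^2=k!\sum_{i_1<\cdots<i_k}s_{i_1}^2\cdots s_{i_k}^2\leq\Big(\sum_is_i^2\Big)^k .
\]
The differences between a monomial in $X$ and the same monomial in $X'$ are also pairwise orthogonal. Each has $L^2$ norm at most $k\epsilon$, as one sees by changing one factor at a time. The second bound follows in the same way.
\end{proof}

\subsection{Sums over two partitions}

Let $E$ be a finite set, let $\pi,\pi'$ be partitions of $E$ without singletons, and let $(M_e)_{e\in E}$ be $n\times n$ matrices. Define
\[
\Sigma(\pi,\pi')=\sum_{j,l}\prod_{e\in E}(M_e)_{j_el_e},
\]
where the family of indices $(j_e)$ is constant on each block of $\pi$, and $(l_e)$ is constant on each block of $\pi'$. The first bound below is a case of Finner's inequality \cite{Finner}. Bounds for such sums in terms of operator norms alone are given in \cite{MS}.

\begin{lem}\label{le:CS}
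We have $|\Sigma(\pi,\pi')|\leq\prod_e\HS{M_e}$. For any one $f\in E$, the factor $\HS{M_f}$ may be replaced by $\|M_f\|$, unless $f$ lies in a pair which is a block of both $\pi$ and $\pi'$.
\end{lem}

\begin{proof}
For two or more vectors $x_e$, the Cauchy--Schwarz inequality gives $\sum_i\prod_e|x_e(i)|\leq\prod_e\|x_e\|_2$. Let $m_e(i)$ be the Euclidean norm of row $i$ of $M_e$. We apply this inequality first to each block of $\pi'$, with $j$ fixed, and then to each block of $\pi$:
\[
|\Sigma(\pi,\pi')|\leq\prod_{b\in\pi}\sum_i\prod_{e\in b}m_e(i)\leq\prod_e\|m_e\|_2=\prod_e\HS{M_e}.
\]
If the block of $f$ in $\pi$ has at least three elements, we may use $m_f(i)\leq\|M_f\|$ before the second inequality. Transposing all matrices handles the case where the block of $f$ in $\pi'$ has at least three elements.

In the remaining case, $\{f,g\}\in\pi$ and $\{f,h\}\in\pi'$ with $g\neq h$. The sum over the two indices attached to these blocks is
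\[
\sum_{x,y}(M_h)_{j_hy}(M_f)_{xy}(M_g)_{xl_g}=(M_hM_f^\T M_g)_{j_hl_g}.
\]
We are left with a sum of the same type, in which $f,g,h$ are replaced by a single element. This element takes the place of $h$ in $\pi$ and that of $g$ in $\pi'$, so no singleton is created. Its matrix has Hilbert--Schmidt norm at most $\HS{M_h}\|M_f\|\HS{M_g}$, and the first bound applies.
\end{proof}

\subsection{Products of fixed length}

For $a$ in a finite set, let $k_a\geq1$ be an integer, and let $A_a,B_a\in M_n(\C)$ be deterministic matrices depending on $n$. Assume that their Hilbert--Schmidt norms are bounded, that $\|A_a\|\to0$, and that $B_a$ has rank at most one. Set
\[
Z_a=\Tr\big(B_aX(A_aX)^{k_a-1}\big).
\]
In the next statement, $n$ may tend to infinity along a subsequence.

\begin{prop}\label{prop:clt}
Assume $(H_0)$.
\begin{enumerate}[(i)]
\item Let $k\geq1$. If $\HS{A_a}\leq c$ and $\Tr((A_aX)^k)\to\xi$ in law, then $\E|\xi|^2\leq4k^2c^{2k}$.
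\item Suppose that $(Z_a)_a\to(\zeta_a)_a$ in law, and that whenever $k_a=k_b$ the limits
\[
\Gamma_{ab}=\lim\Tr(B_aB_b^*)\big(\Tr(A_aA_b^*)\big)^{k_a-1},\qquad
\Gamma_{ab}'=\lim\Tr(B_aB_b^\T)\big(\Tr(A_aA_b^\T)\big)^{k_a-1}
\]
exist. Put $\Gamma_{ab}=\Gamma_{ab}'=0$ if $k_a\neq k_b$. Then the $\zeta_a$ are centered, with $\E[\zeta_a\overline{\zeta_b}]=\Gamma_{ab}$ and $\E[\zeta_a\zeta_b]=\varrho^{k_a}\Gamma_{ab}'$. The vector $(\zeta_a)_{k_a\geq2}$ is Gaussian and independent of $(\zeta_a)_{k_a=1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix complex numbers $\lambda_a$ and set
\[
Y_1=\Re\sum_{k_a=1}\lambda_aZ_a,\qquad Y_2=\Re\sum_{k_a\geq2}\lambda_aZ_a,\qquad
v=\frac12\Re\sum_{k_a,k_b\geq2}\big(\lambda_a\overline{\lambda_b}\Gamma_{ab}+\lambda_a\lambda_b\varrho^{k_a}\Gamma_{ab}'\big).
\]
Without assuming any convergence in law, we shall prove in the settings of (i) and (ii) respectively that
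\begin{gather}
\limsup_n\E\min\big(|\Tr((A_aX)^k)|^2,m\big)\leq4k^2c^{2k}\quad\text{for all }m>0,\label{eq:goal1}\\
\E e^{\iC(Y_1+Y_2)}-e^{-v/2}\,\E e^{\iC Y_1}\longrightarrow0.\label{eq:goal2}
\end{gather}
These imply the proposition, except for the first two moments of the $\zeta_a$ with $k_a=1$. Those are obtained at the end of Step 1.

\medskip
\noindent\emph{Step 1: reduction to bounded entries.}
Given $\epsilon>0$, we truncate, center and normalize the entries to obtain a matrix $X'$ as in Lemma~\ref{le:L2}, with entries bounded independently of $n$. Its parameter $\varrho'$ tends to $\varrho$ as $\epsilon\to0$. By \eqref{eq:ratio} and \eqref{eq:newton}, $Z_a$ and $\Tr((A_aX)^k)$ are polynomials, not depending on $n$, in finitely many of the variables $\Delta_j(A_a,X)$ and $\Delta_j(A_a+B_a,X)$. By Lemma~\ref{le:L2}, these variables are bounded in $L^2$, and they change by $O(\epsilon)$ in $L^2$ when $X$ is replaced by $X'$. Polynomials are uniformly continuous on bounded sets. So the changes in $Z_a$ and $\Tr((A_aX)^k)$ tend to zero in probability as $\epsilon\to0$, uniformly in $n$. It therefore suffices to prove \eqref{eq:goal1} and \eqref{eq:goal2} for bounded entries.

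By Hoeffding's inequality, $\Tr(B_aX')$ is sub-Gaussian uniformly in $n$. Its $L^2$ distance to $\Tr(B_aX)$ is $O(\epsilon)$, so $|\Tr(B_aX)|^2$ is uniformly integrable. For $k_a=k_b=1$, the identities $\E Z_a=0$, $\E[Z_a\overline{Z_b}]=\Tr(B_aB_b^*)$ and $\E[Z_aZ_b]=\varrho\Tr(B_aB_b^\T)$ thus pass to the limit. From now on the entries are bounded.

\medskip
\noindent\emph{Step 2: the partitions that contribute.}
Consider a product of traces, each of the form $\Tr(XA_a\cdots XA_a)$ or $Z_a=\Tr(XA_a\cdots XA_a\,XB_a)$, or the complex conjugate of one of these. We call each trace a \emph{word}, and each of its factors $XA_a$ or $XB_a$ an \emph{$A$-letter} or a \emph{$B$-letter}. Let $E$ be the set of all occurrences of letters. Write the letter $e$ as $X^eM_e$, with $X^e\in\{X,\overline X\}$. Let $\gamma$ be the permutation of $E$ that sends a letter to the next one in its word, cyclically. The expectation of the product is
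\begin{equation}\label{eq:cumulant}
\sum_{(i_e),(j_e)}\E\Big[\prod_eX^e_{i_ej_e}\Big]\prod_e(M_e)_{j_ei_{\gamma(e)}}=\sum_\pi\kappa_\pi\,\Sigma(\pi,\gamma^{-1}\pi).
\end{equation}
Here $\pi$ runs over the partitions of $E$ without singletons, and $\kappa_\pi$ is the product, over the blocks of $\pi$, of the joint cumulant of the variables $X_{00}^e$ with $e$ in the block. This is the moment--cumulant formula: the entries are centered, and by independence the cumulant of a block vanishes unless $(i_e,j_e)$ is constant on it. Neither the number of terms nor $\kappa_\pi$ depends on $n$.

Call $\pi$ \emph{admissible} if every $A$-letter $e$ lies in a block $\{e,f\}$ such that $f$ is an $A$-letter and $\{\gamma(e),\gamma(f)\}$ is also a block. We claim that every other partition contributes $o(1)$. Let $e$ be an $A$-letter, so that $\|M_e\|\to0$. By Lemma~\ref{le:CS}, the contribution is $o(1)$ unless $e$ lies in a pair $\{e,f\}$ that belongs to both $\pi$ and $\gamma^{-1}\pi$. The latter condition means that $\{\gamma(e),\gamma(f)\}\in\pi$. In that case $\Sigma(\pi,\gamma^{-1}\pi)$ is the product of $\Tr(M_eM_f^\T)$ and a bounded sum of the same type. If $f$ is a $B$-letter, then $M_f$ has rank at most one, and $|\Tr(M_eM_f^\T)|\leq\|M_e\|\HS{M_f}\to0$. This proves the claim.

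\medskip
\noindent\emph{Step 3: proof of \eqref{eq:goal1}.}
For $\E|\Tr((A_aX)^k)|^2$ there are two words, each made of $k$ $A$-letters. An admissible partition is a pairing invariant under $\gamma$. It is determined by the partners of the first letters of the two words, so there are at most $(2k)^2$ of them. Each has $|\kappa_\pi|\leq1$, and $|\Sigma(\pi,\gamma^{-1}\pi)|\leq c^{2k}$ by Lemma~\ref{le:CS}.

\medskip
\noindent\emph{Step 4: proof of \eqref{eq:goal2}.}
Now let every word be some $Z_a$ or $\overline{Z_a}$, so that its last letter is its only $B$-letter. Let $\pi$ be admissible, and let $(e_1,\ldots,e_k)$ be a word with $k\geq2$. If $f$ is the partner of $e_1$, then by induction $\{e_l,\gamma^{l-1}(f)\}$ is a block for all $l\leq k$. Since $A$-letters are paired only with $A$-letters, $\gamma^{l-1}(f)$ is an $A$-letter for $l<k$ and a $B$-letter for $l=k$. Thus $e_k$ is paired with the last letter of another word, of length at least $k$. Exchanging the roles of the two words shows that their lengths are equal.

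An admissible partition therefore matches the words of length at least two in pairs of equal length, letter by letter, and partitions the one-letter words among themselves in an arbitrary way without singletons. Conversely, every such partition is admissible. Two matched words $(e_l)$ and $(f_l)$ of length $k$ contribute to \eqref{eq:cumulant} the factor
\[
\prod_{l=1}^k\E\big[X_{00}^{e_l}X_{00}^{f_l}\big]\Tr(M_{e_l}M_{f_l}^\T).
\]
This tends to $\Gamma_{ab}$ for the words $Z_a,\overline{Z_b}$, to $\varrho^k\Gamma_{ab}'$ for $Z_a,Z_b$, and to the conjugates of these numbers for the conjugate words. By \eqref{eq:cumulant} again, the sum over the partitions of the one-letter words is the expectation of their product. Expanding the powers of $Y_1$ and $Y_2$, we obtain for all integers $p,q\geq0$
\[
\E[Y_1^pY_2^q]=\mu_q\,\E[Y_1^p]+o(1),\qquad
\mu_q=\begin{cases}(q-1)!!\,v^{q/2}&\text{if $q$ is even},\\0&\text{if $q$ is odd}.\end{cases}
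\]
The case $(p,q)=(0,2)$ shows that $v\geq0$, so the $\mu_q$ are the moments of a centered real Gaussian variable $N$ of variance $v$.

By Hoeffding's inequality, $Y_1$ is sub-Gaussian uniformly in $n$. Every subsequence thus has a further subsequence along which $Y_1$ converges, in law and in moments, to a sub-Gaussian variable $Y$. Along it, the moments of $Y_1+Y_2$ converge to those of $Y+N$, with $N$ independent of $Y$. This sum is sub-Gaussian, hence determined by its moments. So $Y_1+Y_2\to Y+N$ in law, which proves \eqref{eq:goal2}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:general}}

Multiplying all the $B^\alpha$ by a positive constant does not affect the statement. By \eqref{eq:hyp}, we may therefore assume that $\HS{A(z)}+\HS{B^\alpha(z)}\leq c$ for some $c\in(0,1)$, all $\alpha$, all $z\in O$ and all large $n$. Let $\mathbb B=\{t\in\C:|t|<1/c\}$, which contains $1$. On $O\times\mathbb B$, define
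\[
f_n(z,t)=\det\big(I-tA(z)X\big),\qquad f_n^\alpha(z,t)=\det\big(I-t(A(z)+B^\alpha(z))X\big).
\]

\noindent\emph{Step 1: tightness of the determinants.}
By Lemma~\ref{le:L2}, these variables have $L^2$ norm at most $(1-c|t|)^{-1}$. So $(f_n,(f_n^\alpha)_\alpha)$ is tight in $\Hol(O\times\mathbb B)$ by Lemma~\ref{le:raf}(i). From an arbitrary subsequence, extract a further one along which it converges in law to some $(f,(f^\alpha)_\alpha)$. By \eqref{eq:ratio} and \eqref{eq:newton}, the event and the fields in the theorem, as well as all the traces used below, are functions of these determinants. By Skorokhod's representation theorem, we may thus assume that the convergence is almost sure.

\medskip
\noindent\emph{Step 2: the limiting denominator has no zero.}
Fix $z\in O$. The Taylor coefficients of $f_n(z,\cdot)$ converge. By \eqref{eq:newton}, each $\Tr((A(z)X)^k)$ then converges to some $\xi_k$, and
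\[
f(z,t)=\exp\Big(-\sum_{k\geq1}\xi_kt^k/k\Big)
\]
as formal power series. Proposition~\ref{prop:clt}(i) gives $\E|\xi_k|\leq2kc^k$. Hence the series in the exponent almost surely converges on $\mathbb B$, and $f(z,\cdot)$ has no zero in $\mathbb B$.

Almost surely, this holds for all $z$ in a countable dense subset of $O$. For any other $z$, the function $f(z,\cdot)$ is a locally uniform limit of functions without zeros, and $f(z,0)=1$. By Hurwitz's theorem it has no zero either. So $f$ almost surely has no zero in $O\times\mathbb B$.

\medskip
\noindent\emph{Step 3: convergence of the ratio.}
Almost surely, $f_n(\cdot,1)$ therefore has no zero in $\bar\Omega$ for large $n$, and $1-f_n^\alpha/f_n$ converges uniformly on compact subsets of $O\times\mathbb B$ to the analytic function
\[
1-\frac{f^\alpha(z,t)}{f(z,t)}=\sum_{k\geq1}t^k\zeta_k^\alpha(z).
\]
By \eqref{eq:ratio}, $\zeta_k^\alpha$ is the limit of $\Tr(B^\alpha X(AX)^{k-1})$. Taking the first coefficient and the value at $t=1$, we get in $\Hol(\Omega)$
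\[
V_n^\alpha\longrightarrow\zeta_1^\alpha,\qquad W_n^\alpha\longrightarrow\sum_{k\geq1}\zeta_k^\alpha .
\]
The initial subsequence was arbitrary. This proves the claim on invertibility and, by Prokhorov's theorem, the tightness of $(V_n,W_n)$.

Finally, start from a subsequence as in the second part of the theorem, and apply Proposition~\ref{prop:clt}(ii) to finite sets of triples $(\alpha,z,k)$. The family $(\zeta_k^\alpha(z))_{k\geq2}$ is centered Gaussian and independent of the centered field $V=\zeta_1$. Variables with different values of $k$ are uncorrelated, and
\[
\E\big[\zeta_k^\alpha(z)\overline{\zeta_k^{\alpha'}(z')}\big]=K\tau^{k-1},\qquad
\E\big[\zeta_k^\alpha(z)\zeta_k^{\alpha'}(z')\big]=\varrho K'(\varrho\tau')^{k-1}.
\]
Since $|\tau|,|\tau'|\leq c^2<1$, the series $W-V=\sum_{k\geq2}\zeta_k$ also converges in $L^2$ at each point. It is thus centered Gaussian and independent of $V$. Summing the two geometric series gives the covariances of $W$.\qed

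\section{Appendix: random analytic functions}\label{sec:app}

The following facts are standard, see \cite{Shirai} for functions of one variable. Point measures on $\Omega$ carry the vague topology, and zeros are counted with multiplicity.

\begin{lem}\label{le:raf}
\begin{enumerate}[(i)]
\item Let $f_n$ be random analytic functions on an open set $D\subset\C^m$. If $\sup_n\E|f_n|^2$ is locally bounded on $D$, then $(f_n)$ is tight in $\Hol(D)$.
\item Let $\Omega\subset\C$ be open and connected. If $f_n\to f$ in law in $\Hol(\Omega)$ and $f\not\equiv0$ almost surely, then the point process of the zeros of $f_n$ converges weakly to that of $f$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By the mean value inequality, the supremum of $|f_n|^2$ on a compact set is at most a constant times its integral over a compact neighborhood. This supremum is thus bounded in expectation, and we conclude by Markov's inequality and Montel's theorem.

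(ii) By Skorokhod's theorem we may assume almost sure convergence. Hurwitz's theorem then gives almost sure vague convergence of the zeros.
\end{proof}

\end{document}
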